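\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Ve}{V_{\rm eff}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Inflation with a graceful exit from perturbative\\
moduli stabilisation in type IIB theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Logarithmic loop corrections and the D-terms of three magnetised D7-brane stacks can stabilise the K\"ahler moduli of type IIB compactifications. Volume inflation in this framework has so far needed either a constant uplift of unknown string origin or waterfall fields. We show that the effective supergravity needs neither, provided that one stack is magnetised along both of its two-cycles and the logarithms have unequal coefficients. The potential then has a cusp singularity at zero energy, which we find in closed form. Near it, single-field inflation along a direction dominated by the volume ends by itself in a vacuum with zero or arbitrarily small positive energy and all K\"ahler moduli massive. The solution survives corrections that are small compared with the stabilising potential, even if they exceed the inflationary energy density. After tuning, any spectral index between $1-4/N_*$ and $1$ can be obtained. An explicit example has transverse masses above $70H$, tensor-to-scalar ratio $r\simeq2\times10^{-8}$ and running $\alpha_s\simeq-0.003$.
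\end{abstract}

\section{Introduction}

A string model of inflation has to account for two very different vacuum energies with one potential. The moduli must be under control while inflation lasts, and they must afterwards settle in a minimum of almost vanishing energy. The internal volume, present in every compactification, is an economical candidate for the inflaton. Its potential, however, usually has too little structure to meet both demands.

The standard ways of fixing the K\"ahler moduli of type IIB theory use non-perturbative superpotentials~\cite{KKLT}. Antoniadis, Chen and Leontaris proposed a perturbative alternative based on three intersecting stacks of magnetised D7-branes~\cite{ACL0}. It combines the $\alpha'^3$ correction to the K\"ahler potential~\cite{BBHL}, loop corrections logarithmic in the areas transverse to the branes, and D-terms. In~\cite{ACL} they obtained volume inflation in this framework by adding a constant to the potential. They attributed it to a new type of Fayet-Iliopoulos (FI) term, whose string origin is not known, or to a nilpotent superfield. Their examples have $n_s=0.9605$, and the inflaton is not the lightest modulus over part or all of the inflationary trajectory.

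Antoniadis, Lacombe and Leontaris later removed the constant and found inflation near an inflection point~\cite{ALL1}. The energy of their minimum is nearly that of inflation, which therefore does not end. An exit was constructed in~\cite{ALL2} from open string waterfall fields, and a small final energy required several tachyons and a fourth magnetised stack. The inflection point model was embedded in a Calabi-Yau orientifold in~\cite{BCLS}; see~\cite{LS} for a review. Other models keep the volume fixed and use further corrections to drive inflation along fibre or blow-up moduli~\cite{fibre}. Outside this framework, volume inflation with a Minkowski vacuum is known from racetrack superpotentials or from a larger set of competing corrections~\cite{volume}.

Here we show that the $\alpha'^3$ term, the logarithms and the three D-terms are enough for stabilisation, inflation and exit together. We use the D-terms with off-diagonal charges of~\cite{BCLS,LS}, and drop the simplifying assumption that the three logarithms have equal coefficients. The cross term in the D-term of a doubly magnetised stack then allows a Minkowski minimum to become degenerate, with a quartic potential in one direction. It is known from Downes, Dutta and Sinha~\cite{DDS} that such a cusp unfolds into an inflection point and a vacuum, and that this structure is stable under perturbations. The slow-roll formulae near an inflection point are also standard~\cite{BDKM}. What is new is that the leading potential of perturbative stabilisation contains a cusp at zero energy, and that its own parameters unfold it completely. As in~\cite{ACL,ALL1}, we work in the effective supergravity with continuous parameters and vanishing charged fields.

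Section 2 recalls the potential and explains why the simplest choices of its parameters fail. Section 3 introduces the doubly magnetised stack and exhibits the cusp. In Section 4 we derive the inflationary solutions, compute the observables and give an example. Section 5 discusses the result and its limitations.

\section{Review of perturbative stabilisation}

We set the reduced Planck mass to one. The dilaton and the complex structure are fixed by three-form fluxes, leaving a constant superpotential $W_0$.

\subsection{F- and D-terms}

The stacks wrap four-cycles of volumes $\tau_k$, $k=1,2,3$. The total volume is $\V=\sqrt{\tau_1\tau_2\tau_3}=\A_1\A_2\A_3$, where $\A_k=\V/\tau_k$ is the area transverse to the $k$-th stack. The K\"ahler potential is~\cite{ACL0,ALL2}
\be
\K=-2\ln(\V+\Delta),\qquad \Delta=\xi+\sum_k\gamma_k\ln\A_k .
\label{K}
\ee
Each $\gamma_k$ is proportional to the effective tension of the corresponding stack, and we take all of them negative. The form with $\ln\tau_k$ used in~\cite{ACL} differs by a linear redefinition of the coefficients.

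Let $E=\sum_k\tau_k\partial_{\tau_k}$. At tree level $\K^{ij}\K_j=-\tau_i$, so a correction $\delta\K$ changes $\K_i\K^{ij}\K_j-3$ by $-E(E+1)\delta\K$ to first order. For $\delta\K=-2\Delta/\V$ this gives
\be
V_F\simeq\frac{3W_0^2}{2\V^3}\Big(\Delta-\frac43\sum_k\gamma_k\Big).
\label{VF}
\ee
The magnetic fluxes give the $b$-th modulus a charge $q_{ab}$ under the $U(1)$ of the $a$-th stack. Absorbing normalisation factors in the charges, one has
\be
V_D=\sum_a\frac1{\tau_a}\Big(\sum_bq_{ab}\,\partial_{\tau_b}\K\Big)^2
\simeq\frac1{\V^3}\sum_a\A_a\Big(\sum_bq_{ab}\A_b\Big)^2 .
\label{VD}
\ee
Refs.~\cite{ACL,ALL1} take $q_{ab}$ diagonal. In the explicit geometry of~\cite{BCLS} the fluxes generate the off-diagonal entries; see eq.~(3.18) of~\cite{LS}. When $\det q\neq0$, all three axions are absorbed by the gauge bosons.

\subsection{Canonical fields}

Choose a reference point with areas $\A_k^0$ and volume $\V_0$, and put $\hat\A_k=\A_k/\A_k^0$ and $L=\ln(\V/\V_0)$. At large volume the fields $\ln\tau_k/\sqrt2$ are canonically normalised. Following~\cite{ACL}, we use the orthonormal combinations
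\be
t=\sqrt{\frac23}\,L,\qquad u=\frac12\ln\frac{\hat\A_2}{\hat\A_1},\qquad
v=\frac1{\sqrt{12}}\ln\frac{\hat\A_3^2}{\hat\A_1\hat\A_2}.
\ee

\subsection{The obstruction in the simplest models}
\label{obstruction}

Suppose that $V=V_F+V_D$ has a Minkowski vacuum. We ask whether it has another stationary point flat enough for inflation. Let $\eta$ denote the lowest eigenvalue of the canonical Hessian divided by $V$.

Take first equal $\gamma_k$, and $q$ either diagonal or off-diagonal. Then $V_F$ depends only on $\V$. The function $\V^2V_D$ is a constant plus a positive combination of exponentials in $u,v$, so it is convex and all stationary points lie at its minimum. The problem reduces to the one-field potential of~\cite{ACL,ALL1}. Its only other stationary point is a maximum, with $\eta\simeq-5$ by eq.~(28) of~\cite{ALL1}.

Next allow arbitrary $\gamma_k$, but one charge per stack, either diagonal or cyclic ($q_{12},q_{23},q_{31}$). Then $U=\V^3V$ is a sum of three monomials $P_a$ in the areas, with $P_1P_2P_3\propto\V^3$, and of an affine function of the $\ln P_a$. Let $\zeta_a>0$ be the value of $P_a$ in the vacuum and $x_a=\ln(P_a/\zeta_a)$. Since $U$ and $dU$ vanish there,
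\be
U=\sum_a\zeta_a\,(e^{x_a}-1-x_a),\qquad V\propto e^{-x_1-x_2-x_3}\,U .
\ee
Any other stationary point has $\zeta_a(e^{x_a}-1)=U>0$. In terms of $y_a=U/(U+\zeta_a)$, this requires
\be
\sum_am(y_a)=1,\qquad m(y)=1+\frac{1-y}{y}\ln(1-y)=\sum_{n\ge1}\frac{y^n}{n(n+1)} .
\ee
The sum over $a$ increases from $0$ to $3$ with $U$, so there is exactly one such point. There $V_{ab}/V=\delta_{ab}/y_a-1$. Since $m(y)<y$, we have $S\equiv\sum y_a>1$, and the point is a non-degenerate saddle. Thus there is no stationary inflection point.

The saddle can be flat only with a large hierarchy. The field metric is $\frac2{27}(\sum dx_a)^2+k|dx_\perp|^2$, where $dx_\perp$ is the part orthogonal to $(1,1,1)$, and $k=\frac1{18}$ (diagonal) or $\frac16$ (cyclic). The vector $(y_a)$ therefore has squared length at most $5S^2/27$. On it the quadratic form $V_{ab}/V$ equals $S-S^2$, so
\be
\eta\le-\frac{27}5\Big(1-\frac1S\Big).
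\ee
Hence $\eta\ge-0.02$ needs $S-1\le1/269$. Order $y_1\le y_2\le y_3$ and write $m_a=m(y_a)$. Then $m_{1,2}\le\frac12<m(\frac34)<\frac9{16}$, and convexity gives $m_{1,2}\le\frac34y_{1,2}$. As $S-1=\sum(y_a-m_a)$, we find $m_1+m_2\le3/269$. From $y_1\le2m_1$ we get $U/\zeta_1\le3/266$. From $1-m_3=(\zeta_3/U)\ln(1+U/\zeta_3)$ we get $U/\zeta_3>560$. The D-term energies in the vacuum would have to differ by a factor $\zeta_1/\zeta_3>4\times10^4$.

We therefore relax both restrictions at once.

\section{A doubly magnetised stack}

\subsection{The scalar potential}

We add one charge $q_{32}$ to the cyclic set, with $q_{31}q_{32}<0$. The third stack is then magnetised along both two-cycles that it wraps, and $\det q=q_{12}q_{23}q_{31}\ne0$. For the logarithms we take
\be
(\gamma_1,\gamma_2,\gamma_3)=\gamma\,\Big(1-\frac\beta2,\;1+\frac\beta2,\;1\Big),\qquad\gamma<0,\quad0<\beta<2 .
\label{gammas}
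\ee
The relation $2\gamma_3=\gamma_1+\gamma_2$ makes the model solvable, and we shall see that it need not be exact. Equations (\ref{VF}) and (\ref{VD}) become
\begin{align}
V&=\Lambda^4\Big[e^{-2L}\,\frac{G(u,v)}{G_0}-e^{-3L}\,(1-s+L+\beta u)\Big],\label{V}\\
G(u,v)&=(e^u-p\,e^{-u})^2+c\,e^u\cosh\sqrt3v,\qquad G_0=G(0,0).
\end{align}
With $D=\Lambda^4\V_0^2/G_0$, the parameters are related by
\begin{gather}
\Lambda^4=\frac{3|\gamma|W_0^2}{2\V_0^3},\qquad \xi+\sum_k\gamma_k\ln\A^0_k=(5-s)\gamma,\nonumber\\
q_{32}^2=D\frac{\A_1^0}{\A_2^0},\qquad q_{31}=-p\,q_{32}\frac{\A_2^0}{\A_1^0},\qquad
q_{12}^2=\frac{cD}2\frac{\A_3^0}{\A_2^0},\qquad q_{23}^2=\frac{cD}2\frac{\A_1^0}{\A_3^0}.
\label{dict}
\end{gather}
Any $s$ and any positive $p,c,\Lambda$ can thus be realised at any reference point.

Note that $\Delta/\V=\varepsilon\,e^{-L}(5-s+L+\beta u)$, with $\varepsilon=\gamma/\V_0$. The exact potential following from (\ref{K}), in units of $\Lambda^4$, and the exact kinetic metric are therefore analytic in $\varepsilon$ near the reference point. They reduce to the expressions above at $\varepsilon=0$.

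\subsection{The valley}

At fixed $L$ and $u$ the potential is minimised at $v=0$. We set $v=0$ and denote $u$-derivatives by primes. Define
\be
X=L+\ln\frac G{G_0},\qquad f(u)=s+\ln\frac G{G_0}-\beta u ,
\ee
so that $V=\Lambda^4e^{-3L}(e^X-1-X+f)$. The condition $\partial_LV=0$ reads
\be
f=X-\tfrac23\,(e^X-1).
\label{valley}
\ee
For $f<\ln\frac32-\frac13\simeq0.072$ it has a unique solution with $e^X<\frac32$. This is a minimum, because $\partial_L^2V=\Lambda^4e^{-3L}(3-2e^X)$. Along the resulting valley,
\be
\Ve=\frac{\Lambda^4}3e^{-3L}(e^X-1),\qquad
\Ve'=\Lambda^4e^{-3L}\Big(e^X\frac{G'}G-\beta\Big).
\label{Veff}
\ee
For small $f$ one has $X=3f+O(f^2)$ and
\be
\Ve=\Lambda^4\,(G/G_0)^3\,\big[f+O(f^2)\big].
\label{smallf}
\ee

\subsection{A cusp at zero energy}

Put $z=e^u$. Then $f'=Z/G$, where
\be
Z=G'-\beta G=(2-\beta)z^2-c(\beta-1)z+2\beta p-(2+\beta)p^2z^{-2}.
\ee
Consider the parameter values
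\be
s=0,\qquad\beta=\sqrt3,\qquad p=\frac2{\sqrt3}-1,\qquad c=\frac43(\sqrt3-1).
\label{cusp}
\ee
They give $G_0=4-4/\sqrt3$ and
\be
z^2Z=(2-\sqrt3)\Big(z^4-\frac83z^3+2z^2-\frac13\Big)=(2-\sqrt3)\,(z-1)^3\Big(z+\frac13\Big).
\ee
The origin is therefore a Minkowski minimum with a quartic direction:
\be
\Ve=\frac\kappa4\,\Lambda^4u^4+O(u^5),\qquad\kappa=\frac{3-\sqrt3}6 .
\label{quartic}
\ee
The three $\gamma_k$ have the same sign, with ratios $0.13:1.87:1$.

The quadratic part of the full potential is $\frac12\Lambda^4(X^2+\sqrt3\,v^2)$, with $X\simeq\sqrt{3/2}\,t+\sqrt3\,u$. The two transverse moduli thus have masses
\be
M_1^2=\tfrac92\,\Lambda^4,\qquad M_2^2=\sqrt3\,\Lambda^4 .
\label{masses}
\ee
The light direction is $dt=-\sqrt2\,du$. Its canonical coordinate $\phi$ obeys $d\phi^2=3\,du^2$, and two thirds of its kinetic term come from the volume.

It remains to check that the four parameters $(s,\beta,p,c)$ can deform the cusp in every possible way. Write
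\be
\Ve(0)=\Lambda^4a_0,\qquad\Ve'=\Lambda^4\big[a_1+a_2u+a_3u^2+u^3R(u)\big].
\label{taylor}
\ee
By (\ref{smallf}), a first-order change of parameters at the cusp gives $\delta\Ve=\Lambda^4(G/G_0)^3\delta f+O(u^4)$, with $\delta f(0)=\delta s$ and $\delta f'=\delta Z/G+O(u^3)$. Multiplication by a non-vanishing function acts invertibly on Taylor coefficients. It is therefore enough to examine the derivatives of $(Z,Z',Z'')$ at $u=0$ with respect to $\beta$, $c$ and $p$. These are
\be
-G_0\,(1,\sqrt3,3),\qquad(1-\sqrt3)\,(1,1,1),\qquad\frac4{\sqrt3}\,(1,1,-2).
\ee
Without the prefactors their determinant is $3(\sqrt3-1)\neq0$. By the inverse function theorem, $a_0,\dots,a_3$ can be given any sufficiently small values. The remainder $R$ is smooth in $u$ and the $a_j$, and equals $\kappa$ when they all vanish.

\section{Inflation and its end}

\subsection{Existence of the inflationary solution}
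\label{existence}

Near an inflection point we write
\be
\Ve=V_i\Big(1+\lambda_1\phi+\frac{\lambda_3}6\phi^3+\cdots\Big),\qquad\omega^2\equiv\frac{\lambda_1\lambda_3}2,
\label{cubic}
\ee
where $\phi$ is measured from that point and increases away from the vacuum. Our main result is the following.

\medskip\noindent
{\it Let $\delta\ne0$ be sufficiently small, $0<\omega\le1$ and $0\le V_{\rm vac}\le|\delta|^5\Lambda^4$. There are parameters within $O(\delta)$ of (\ref{cusp}) for which, up to relative errors $O(\delta)$ in the quantities marked by $\simeq$:
\begin{enumerate}
\item[(i)] The potential (\ref{V}) has a non-degenerate minimum of energy $V_{\rm vac}$ at $u=0$.
\item[(ii)] The valley rises monotonically from it to an inflection point with the given $\omega$ and
\be
u_i\simeq\delta,\qquad V_i\simeq\frac{\kappa\delta^4}{12}\Lambda^4,\qquad\lambda_3\simeq\frac8{\sqrt3\,|\delta|^3}.
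\label{scaling}
\ee
\item[(iii)] Along this whole path the transverse squared masses are $\simeq M_{1,2}^2$, while $\Ve''=O(\delta^2)\Lambda^4$ and $H^2=O(\delta^4)\Lambda^4$.
\item[(iv)] Every flat, expanding, homogeneous solution of the three-field equations that starts near this path with energy density below $2V_i$ converges to the minimum.
\end{enumerate}}

To show this, choose
\be
a_0=V_{\rm vac}/\Lambda^4,\qquad a_1=0,\qquad a_2=\kappa\delta^2(1+\nu),\qquad a_3=-2\kappa\delta,
\ee
with $\nu$ small, and put $u=\delta x$. Then
\be
\Ve'=\kappa\delta^3\Lambda^4\,\Phi(x),\qquad\Phi=x\big[(x-1)^2+\nu+x^2(R/\kappa-1)\big].
\label{Phi}
\ee
On $|x|\le2$ the last term in the bracket is $O(\delta)$, as are its $x$-derivatives. Since $a_2>0$, (i) follows.

For $\nu=\delta=0$ we have $\Phi'(1)=0$ and $\Phi''(1)=2$. Hence $\Phi$ has a unique local minimum $x_i=1+O(\nu,\delta)$ near $1$, with $\Phi(x_i)=\nu+O(\nu^2)+O(\delta)$. Take $|\nu|\le C|\delta|$, with $C$ a large fixed constant. Using $\int_0^1x(x-1)^2dx=\frac1{12}$ and $d\phi^2\simeq3\,du^2$, we obtain (\ref{scaling}) and
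\be
\lambda_1\lambda_3\simeq32\,\Phi(x_i)/\delta^4 .
\ee
This is negative at $\nu=-C|\delta|$ and positive of order $|\delta|^{-3}$ at $\nu=C|\delta|$. By continuity it equals $2\omega^2$ for some $\nu$ in between. For this value $\Phi$ is convex near $x=1$ with a positive minimum, and elsewhere $(x-1)^2$ dominates the bracket in (\ref{Phi}). So $\Phi$ vanishes only at $x=0$, which gives (ii). We have located the inflection point using $u$ rather than $\phi$. The difference adds to (\ref{cubic}) a negligible term $O(\lambda_1)\phi^2$.

Statement (iii) follows from (\ref{Phi}) and from the continuity of the Hessian.

For (iv), consider the box with $|u|\le2|\delta|$ and with $L,v$ within a fixed small distance of the valley. In it $V$ is uniformly convex in $(L,v)$, so the vacuum is its only stationary point. On the faces $x=\pm2$, integration of (\ref{Phi}) gives $V\ge(8+O(\delta))V_i$. On the other faces $V$ exceeds a fixed positive multiple of $\Lambda^4$. The energy density $\mathcal E=3H^2$ obeys
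\be
\dot{\mathcal E}=-3H(\dot t^2+\dot u^2+\dot v^2)\le0,
\ee
where dots denote derivatives in cosmic time. A solution with $\mathcal E<2V_i$ thus stays in a compact region of phase space. The only solutions there with constant $\mathcal E$ sit at a stationary point, so LaSalle's invariance principle gives convergence to the vacuum. This completes the derivation.

The argument used only the positive transverse Hessian, the positive quartic coefficient and the invertible map from $(s,\beta,p,c)$ to the $a_j$. Now add to $V/\Lambda^4$, and to the kinetic metric, a correction of order $\varepsilon$ that is smooth in the fields and parameters. By the implicit function theorem the valley persists, and the four equations $a_j=0$ have a solution within $O(\varepsilon)$ of (\ref{cusp}). The three properties hold there by continuity. Statements (i)--(iv) follow as before around the shifted cusp, with constants changed by $O(\varepsilon)$.

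The bound on $\varepsilon$ does not depend on $\delta$ or $\omega$. A correction must be small compared with $\Lambda^4$, but it may be much larger than $V_i$. This covers the exact supergravity potential at large $\V_0/|\gamma|$, small departures from (\ref{gammas}) and small values of the omitted charges. It also covers the winding and $F^4$ terms of~\cite{BCLS} whenever they are small compared with $\Lambda^4$.

\subsection{Observables}

On the valley the gradient of $V$ is $\Ve'\,du$, and the curvature of the valley is at most of order one. A slowly rolling solution is therefore displaced from it by $O(\Ve'/M^2)+O(\dot\phi^2/M^2)$, where $M$ is a transverse mass. This changes the force along the valley by a relative amount $O(\Ve''/M^2,\Ve'/M^2)=O(\delta^2)$. The turning rate is $\Omega=O(\dot\phi)$, so the correction $c_s^{-2}-1\simeq4\Omega^2/M^2$ to the sound speed~\cite{heavy} is negligible. Since $M\gg H$, the transverse fluctuations decay outside the horizon, and the single-field formulae apply.

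Let $N$ be the number of e-folds left. With (\ref{cubic}), the slow-roll equation $d\phi/dN=\lambda_1+\frac12\lambda_3\phi^2$ has the solution~\cite{BDKM}
\be
\eta=\lambda_3\phi=-2\omega\cot\omega N .
\ee
Slow roll stops at $|\phi|\sim1/\lambda_3=O(|\delta|^3)$, where the cubic expansion is still valid. The field then falls to the vacuum and oscillates with squared mass $\kappa\delta^2\Lambda^4/3$, which is $12/\delta^2$ times the inflationary $H^2$. For modes that leave the horizon at $N=N_*$,
\be
n_s=1-4\omega\cot\omega N_*,\qquad\alpha_s=-\frac{4\omega^2}{\sin^2\omega N_*},\qquad
r=\frac{2\alpha_s^2}{\lambda_3^2},\qquad H^2=\frac{\pi^2}2A_s\,r .
\label{obs}
\ee
These are leading slow-roll expressions, with relative corrections of order $\ln N_*/N_*$.

As $\omega N_*$ runs from $0$ to $\pi/2$, the index $n_s$ covers the interval $(1-4/N_*,1)$. The amplitude $A_s$ then fixes $\Lambda$. A field released from rest at the inflection point inflates for $\pi/(2\omega)>N_*$ e-folds, so this initial condition is sufficient.

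\subsection{An explicit example}

The solution can also be exhibited at a finite distance from the cusp. We place a Minkowski vacuum at the origin by setting
\be
s=0,\qquad\beta=\frac{G'(0)}{G_0}=\frac{2+c-2p^2}{(1-p)^2+c},
\ee
and define
\be
\rho=\frac{\beta G}{G'},\qquad
h=f-\ln\rho+\frac23(\rho-1)=\ln\frac{G'(u)}{G'(0)}-\beta u+\frac23(\rho-1).
\ee
By (\ref{valley}) and (\ref{Veff}), $\Ve'$ has the sign of $h$ as long as $0<\rho<\frac32$. Near a zero of $h$,
\be
\frac{\Ve'}{\Ve}\simeq\frac{9\beta\,h}{(3-2\rho)(\rho-1)} .
\label{slope}
\ee
A stationary inflection point is thus a double zero of the elementary function $h$. For $p=1/10$, substitution shows that $h=h'=0$ at
\be
c=c_*\simeq0.8050,\qquad z_i\simeq0.6933,\qquad\beta\simeq1.7244 .
\ee
At this point
\begin{gather}
G\simeq0.8596,\qquad G'\simeq1.4778,\qquad G''\simeq2.5640,\qquad\rho-1\simeq3.03\times10^{-3},\nonumber\\
h''\simeq-0.0292,\qquad\partial_ch\simeq-2.56\times10^{-3}.
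\end{gather}

No further stationary point lies between $z_i$ and the vacuum. Indeed, $3G'^2h'=T\equiv G''(3G'-2\beta G)-\beta G'^2$, and with $w=p/z^2$,
\be
\frac{d^2}{dz^2}\frac T{z^2}=24\big[2-\beta-2\beta w^2\big]+\frac{8pc}{z^3}\big[\beta-9(\beta-1)w\big]+\frac{8p^3}{z^6}\big[40\beta-63(2+\beta)w\big].
\ee
All three brackets are positive for $w\le\frac14$, that is for $z\ge2\sqrt p\simeq0.632$, and $0<\rho<\frac32$ there. In this range $h'$ has at most two zeros and $h$ at most three, counted with multiplicity. They are exhausted by the double zero at $z_i$ and the vacuum at $z=1$. Raising $c$ slightly above $c_*$ removes the double zero and leaves a monotonic descent.

At the inflection point $dL/du=-G''/G'$, so $|d\phi/du|\simeq1.734$. Equations (\ref{Veff}) and (\ref{slope}) give
\be
V_i\simeq1.51\times10^{-4}\Lambda^4,\qquad\lambda_3\simeq28.8,\qquad\lambda_1\simeq7.6\,(c-c_*).
\ee
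The volume there is $\V_0\,G'(0)/G'(u_i)\simeq1.88\,\V_0$. The transverse squared masses are $\Lambda^4e^{-3L}$ times $\frac32(3-2\rho)+\beta G''/G'$ and $3\rho cz/G$, which gives masses of $115H$ and $76H$. The inflaton mass in the vacuum is $13H$. Table~\ref{tab} lists the observables.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$n_s$&$\omega$&$c-c_*$&$\alpha_s$&$r$&$H$ (GeV)&$\Lambda^4$\\
\hline
0.965&0.0246&$5.5\times10^{-6}$&$-0.0027$&$1.8\times10^{-8}$&$3.3\times10^{10}$&$3.7\times10^{-12}$\\
0.975&0.0268&$6.6\times10^{-6}$&$-0.0030$&$2.2\times10^{-8}$&$3.7\times10^{10}$&$4.6\times10^{-12}$\\
\hline
\end{tabular}
\caption{\footnotesize Equation (\ref{obs}) evaluated for $p=1/10$, $N_*=50$ and $A_s=2.1\times10^{-9}$. The offset $c-c_*$ is measured from the exact root, not from its rounded value.}
\label{tab}
\end{table}

The first row matches the Planck value $n_s=0.9649\pm0.0042$~\cite{Planck}. The second matches $n_s=0.9758\pm0.0064$, found from Planck, ACT, SPT and DESI data with the running and the neutrino sector left free~\cite{Cheslog}. The running is a prediction. It lies about $1.7\sigma$ below the value $0.0080\pm0.0064$ of that fit, and about $1.8\sigma$ below the ACT result $0.0062\pm0.0052$~\cite{ACT}.

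To illustrate the scales, take an isotropic vacuum with $\V_0=10^3$ and $\gamma=-10^{-3}$, so that $|\varepsilon|=10^{-6}$. For $\Lambda^4=4\times10^{-12}$, eq.~(\ref{dict}) gives $W_0\simeq1.6$ and $q_{32}^2\simeq2.5\times10^{-6}$. In Planck units,
\be
H\sim10^{-8}\;\ll\;M_{1,2}\sim10^{-6}\;\ll\;m_{3/2}\simeq1.6\times10^{-3}\;<\;M_{KK}\sim\V_0^{-2/3}=10^{-2}.
\ee

\section{Discussion and Conclusions}

We have shown that the leading F- and D-term potential of three magnetised D7-brane stacks supports slow-roll inflation that ends in a Minkowski or nearly Minkowski vacuum. The constant uplift of~\cite{ACL} is not needed. The large residual energy of~\cite{ALL1} is absent, and with it the need for the waterfall sector of~\cite{ALL2}. Near the cusp the inflaton is the lightest K\"ahler modulus all the way to the vacuum, and the other two are much heavier than $H$. The spectral index can take any of the values favoured by current data. The mechanism uses a mixed FI term together with unequal logarithms. Section~\ref{obstruction} shows that neither alone gives a stationary inflection point along with a Minkowski vacuum, for the charge patterns considered there.

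The result has three limitations. First, it requires tuning. Besides the cosmological constant, the parameters must lie in the region connected to the cusp, and in the example $c$ is adjusted at the level of $10^{-6}$. This is finer than the tuning in~\cite{ALL1}, where the shape parameter is $3.3\times10^{-4}$. As in other inflection point models, the field must also start near the flat region with small velocity.

Second, we have not constructed a compactification with quantised fluxes and cancelled tadpoles that realises (\ref{dict}). The D-term coefficients are treated as small continuous parameters, as in~\cite{ACL,ALL1,BCLS}.

Third, like those works, we assume that the charged scalars stay at the origin. In the example the D-terms contribute at most about $2\Lambda^2/\sqrt{\tau_a}\simeq4\times10^{-7}$ to their squared masses per unit charge. A positive soft term of order $m_{3/2}^2\simeq3\times10^{-6}$ would therefore suffice for unit charges. Whether it is present depends on the matter sector, and we make no such claim for the orbifold spectrum of~\cite{ALL2}.

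The scenario can be tested. A detection of primordial tensor modes, or a measurement excluding a running near $-0.003$, would rule out the solutions found here.

\begin{thebibliography}{99}
\bibitem{KKLT} S.~Kachru, R.~Kallosh, A.~Linde and S.~P.~Trivedi, hep-th/0301240; V.~Balasubramanian, P.~Berglund, J.~P.~Conlon and F.~Quevedo, hep-th/0502058.
\bibitem{ACL0} I.~Antoniadis, Y.~Chen and G.~K.~Leontaris, arXiv:1803.08941 and arXiv:1909.10525.
\bibitem{BBHL} K.~Becker, M.~Becker, M.~Haack and J.~Louis, hep-th/0204254.
\bibitem{ACL} I.~Antoniadis, Y.~Chen and G.~K.~Leontaris, ``Inflation from the internal volume in type IIB/F-theory compactification'', arXiv:1810.05060.
\bibitem{ALL1} I.~Antoniadis, O.~Lacombe and G.~K.~Leontaris, ``Inflation near a metastable de Sitter vacuum from moduli stabilisation'', arXiv:2007.10362.
\bibitem{ALL2} I.~Antoniadis, O.~Lacombe and G.~K.~Leontaris, ``Hybrid inflation and waterfall field in string theory from D7-branes'', arXiv:2109.03243.
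\bibitem{BCLS} S.~Bera, D.~Chakraborty, G.~K.~Leontaris and P.~Shukla, ``Inflating in perturbative LVS: global embedding and robustness'', arXiv:2405.06738.
\bibitem{LS} G.~K.~Leontaris and P.~Shukla, ``Perturbative LVS and inflation: a review of volume modulus and fibre scenarios'', arXiv:2505.01246.
\bibitem{fibre} ``Global embedding of fibre inflation in perturbative LVS'', arXiv:2406.01694; ``Perturbative K\"ahler moduli inflation'', arXiv:2506.08083; ``Assisted fibre inflation in perturbative LVS'', arXiv:2506.22630; ``Tetra-quadric CY threefold and assisted fibre inflation'', arXiv:2608.10082.
\bibitem{volume} A.~Linde and A.~Westphal, arXiv:0712.1610; J.~P.~Conlon, R.~Kallosh, A.~Linde and F.~Quevedo, arXiv:0806.0809; M.~Cicoli, F.~Muia and F.~G.~Pedro, arXiv:1509.07748.
\bibitem{DDS} S.~Downes, B.~Dutta and K.~Sinha, ``Catastrophic inflation'', arXiv:1106.2266.
\bibitem{BDKM} D.~Baumann, A.~Dymarsky, I.~R.~Klebanov and L.~McAllister, arXiv:0706.0360.
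\bibitem{heavy} A.~Ach\'ucarro, J.-O.~Gong, S.~Hardeman, G.~A.~Palma and S.~P.~Patil, arXiv:1010.3693.
\bibitem{Planck} Planck Collaboration, arXiv:1807.06211.
\bibitem{Cheslog} Z.~Cheslog et al., ``Current and future constraints on the primordial power spectrum'', arXiv:2609.35964.
\bibitem{ACT} E.~Calabrese et al.\ (ACT Collaboration), arXiv:2503.14454.
\end{thebibliography}

\end{document}
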